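\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[width=15cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\Cp{\operatorname{Cap}_\Omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the eigenvalue asymptotics for small holes\\
and for two colliding Aharonov--Bohm poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abatangelo, Felli, Hillairet and L\'ena determined how a simple Dirichlet
eigenvalue moves when a small segment or disk is removed from a planar domain,
and when two nearby Aharonov--Bohm poles are placed on a symmetry axis. We
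derive all three expansions from one explicit test function and Green's
formula. In the magnetic case the argument needs no symmetry and applies to
every direction of collision.
\end{abstract}

\section{Introduction and main results}

This note gives a short, self-contained proof of the eigenvalue expansions of
Abatangelo, Felli, Hillairet and L\'ena \cite{AFHL}. The first part treats
small Dirichlet holes, for which the eigenvalue shift is governed by the
vanishing order of the eigenfunction. The second part treats two colliding
Aharonov--Bohm poles by changing the boundary values of the same test function.

Throughout, $\Omega\subset\RR^n$ is bounded, open and connected, with no
regularity assumed. We fix a simple Dirichlet eigenvalue
$\lambda=\lambda_N(\Omega)$ and a corresponding real eigenfunction $u$,
normalized in $L^2(\Omega)$.

\subsection{Dirichlet eigenvalues after removal of small sets}

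For $K\subset\Omega$ compact and $v\in H^1_0(\Omega)$, set
\[
\Cp(K,v)=\min\Big\{\int_\Omega|\nabla V|^2\,dx:\
V\in v+H^1_0(\Omega\setminus K)\Big\}.
\]
Taking $v\in C_c^\infty(\Omega)$ equal to $1$ near $K$ gives the usual capacity
$\Cp(K)$. Compact sets $K_\eps\subset\Omega$ \emph{concentrate to} $K$ if each
neighborhood of $K$ contains $K_\eps$ for all small $\eps$. Convergence of the
spectrum when $\Cp(K)=0$ goes back to Rauch and Taylor \cite{RT}. The following
refinement originates in the work of Courtois \cite{Courtois}.

\begin{thm}[{\cite[Theorem 1.4]{AFHL}}]\label{t:cap}
If $K_\eps$ concentrates to a compact set $K\subset\Omega$ with $\Cp(K)=0$, then
\[
\lambda_N(\Omega\setminus K_\eps)-\lambda=(1+o(1))\,\Cp(K_\eps,u)
\quad\text{as }\eps\to0^+.
\]
\end{thm}

In the remaining theorems $n=2$ and $0\in\Omega$.

\begin{thm}[{\cite[Theorem 1.7]{AFHL}}]\label{t:conn}
If $u(0)\ne0$ and the compact connected sets $K_\eps$ concentrate to $\{0\}$, then
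\[
\lambda_N(\Omega\setminus K_\eps)-\lambda
=(1+o(1))\,\frac{2\pi\,u(0)^2}{|\log\operatorname{diam}K_\eps|}
\quad\text{as }\eps\to0^+.
\]
\end{thm}

The central results of \cite{AFHL} allow $u$ to vanish at $0$. Being analytic,
$u$ has a first nonzero Taylor term, of some degree $k\ge0$. This term is
harmonic because $-\Delta u=\lambda u$. Hence
\begin{equation}\label{e:taylor}
u(r\cos t,r\sin t)=\beta r^k\sin(\alpha-kt)+O(r^{k+1}),
\qquad\beta\ne0,\quad\alpha\in[0,\pi).
\end{equation}
For $k\geq1$, define $C_k>0$ by
\begin{equation}\label{e:Ck}
\cos^k\eta=\tfrac12A_{0,k}+\sum_{j=1}^kA_{j,k}\cos j\eta,
\qquad C_k=\sum_{j=1}^kjA_{j,k}^2 .
\end{equation}

\begin{thm}[{\cite[Theorems 1.10 and 1.14]{AFHL}}]\label{t:holes}
Let $K_\eps$ be the segment $s_\eps=[-\eps,\eps]\times\{0\}$ or the disk
$B_\eps=\{|x|\le\eps\}$. As $\eps\to0^+$,
\[
\lambda_N(\Omega\setminus K_\eps)-\lambda=
\begin{cases}
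2\pi u(0)^2\,|\log\eps|^{-1}(1+o(1)),&\text{if }k=0,\\[2pt]
2k\pi\beta^2\eps^{2k}(1+o(1)),&\text{if }K_\eps=B_\eps,\ k\ge1,\\[2pt]
\pi C_k\beta^2\sin^2\!\alpha\;\eps^{2k}(1+o(1)),
 &\text{if }K_\eps=s_\eps,\ k\ge1,\ \alpha\ne0,\\[2pt]
O(\eps^{2k+2}),&\text{if }K_\eps=s_\eps,\ \alpha=0.
\end{cases}
\]
\end{thm}

\subsection{Aharonov--Bohm operators with colliding poles}

For small $a>0$, let $a^\pm=(\pm a,0)$ and
\[
A(x)=\frac12\frac{(-x_2,x_1-a)}{(x_1-a)^2+x_2^2}
-\frac12\frac{(-x_2,x_1+a)}{(x_1+a)^2+x_2^2}.
\]
Denote by $\lambda_j^a$ the eigenvalues of the Friedrichs extension of
$(i\nabla+A)^2$ from $C_c^\infty(\Omega\setminus\{a^\pm\})$.

\begin{thm}\label{t:ab}
As $a\to0^+$,
\[
\lambda_N^a-\lambda=
\begin{cases}
2\pi u(0)^2\,|\log a|^{-1}(1+o(1)),&\text{if }k=0,\\[2pt]
\pi C_k\beta^2(\sin^2\!\alpha-\cos^2\!\alpha)\,a^{2k}+o(a^{2k}),&\text{if }k\ge1.
\end{cases}
\]
\end{thm}

This contains \cite[Theorem 1.16]{AFHL}, which assumes that $\Omega$ is
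symmetric about the $x_1$-axis and that $\alpha\ne0$, and has the coefficient
$\pi C_k\beta^2\sin^2\alpha$ for $k\geq1$. Indeed, in a symmetric domain
simplicity makes $u$ even or odd in $x_2$. The condition $\alpha\neq0$ excludes
the odd case, and in the even case $\cos\alpha=0$ when $k\ge1$.

Several other cases of Theorem \ref{t:ab} are known. Abatangelo, Felli and
L\'ena treated $k=0$ without symmetry in \cite{AFL17}, and $\alpha=0$ with
symmetry in \cite{AFL20}. Felli, Noris, Ognibene and Siclari \cite{FNOS}
removed the symmetry for poles moving along a tangent or a bisector of the
nodal lines, that is, for $\alpha\in\{0,\pi/2\}$. We do not know of an earlier
statement of the formula for the other values of $\alpha$.

\subsection{The method and its relation to earlier proofs}

In \cite{AFHL}, and in its extensions \cite{ABLM,ALM,FNOS,BS,BORS}, the
eigenvalue shift is first expressed through a potential that solves a
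variational problem on the whole perturbed domain. The asymptotics of this
potential must then be found separately, for example by comparison with inner
and outer ellipses \cite{AFHL} or by layer potentials \cite{ABLM}. The magnetic
case takes a further step: an isospectrality theorem \cite{AFHL,AFL20}, an
estimate on nodal sets \cite{AFL17}, or the study of an energy functional on a
cracked domain \cite{FNOS}.

Our proof of Theorems \ref{t:holes} and \ref{t:ab} omits these steps. We
subtract from $u$ an explicit harmonic function, cut off at a \emph{fixed}
distance from the origin. The error in the eigenvalue equation is
$O(\eps^k/|\log\eps|)$. This is much larger than the shift when $k\geq1$, but
only its square enters the remainder. The shift itself is the integral
\eqref{e:Phi} over a circle. In the magnetic case the boundary condition
becomes a parity condition on that circle.

The individual tools are known. Lemma \ref{l:KT} is a form of the Temple--Kato
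estimate \cite{Kato}; closely related estimates appear in \cite{ALM,BS}. Local
correctors are standard in singular perturbation theory \cite{MNP,WK}.
Expansions in elliptic coordinates were used for these problems in
\cite{AFHL} (cosine modes), \cite{AFL20} (sine modes) and \cite{FNOS}. The
gauge function is that of \cite{AFHL}, and the description of the magnetic
problem by a change of sign across the segment is used in \cite{FNOS}.

Theorems \ref{t:cap} and \ref{t:conn} are not needed for Theorems \ref{t:holes}
and \ref{t:ab}. We prove them in the appendices, so that all the eigenvalue
expansions of \cite{AFHL} are covered. No result of the papers cited above is
used without proof.

\section{Small holes}

\subsection{Approximate eigenfunctions}\label{s:abstract}

Let $K_\eps$ concentrate to a compact set $K$ of zero capacity, for instance a
point in the plane. Put $D=\Omega\setminus K_\eps$; the dependence on $\eps$ is
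usually left implicit. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for
the scalar product and norm of $L^2(D,\CC)$, and
$q(v,w)=\int_D\nabla v\cdot\nabla\bar w\,dx$.

Let $X$ be a closed subspace of $H^1(D)$ that contains $H_0^1(D)$ and embeds
compactly in $L^2(D)$. The form $q$ on $X$ has eigenvalues
$\mu_1\le\mu_2\le\cdots$, with eigenfunctions $e_j$ forming an orthonormal
basis of $L^2(D)$.

The space $C_c^\infty(\Omega\setminus K)$ is dense in $H_0^1(\Omega)$. Indeed,
there are $\theta_\ell\in C_c^\infty(\Omega)$ equal to $1$ near $K$ and tending
to $0$ in $H_0^1(\Omega)$, and then $(1-\theta_\ell)\phi\to\phi$ for all
$\phi\in C_c^\infty(\Omega)$. Each finite-dimensional subspace of
$C_c^\infty(\Omega\setminus K)$ lies in $X$ for small $\eps$, so the min-max
principle gives
\begin{equation}\label{e:limsup}
\limsup_{\eps\to0}\mu_j\le\lambda_j(\Omega)\quad\text{for every }j.
\end{equation}
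When $X=H_0^1(D)$ we also have $\mu_j\ge\lambda_j(\Omega)$, and therefore
\begin{equation}\label{e:conv}
\mu_j\to\lambda_j(\Omega)\quad\text{for every }j.
\end{equation}

\begin{lem}\label{l:KT}
Assume \eqref{e:conv}. Let $\psi\in X$ and $R\in L^2(D)$ satisfy
$\|\psi\|\to1$, $\|R\|\to0$ and
\begin{equation}\label{e:res}
q(\psi,v)-\lambda\langle\psi,v\rangle=\langle R,v\rangle
\quad\text{for all }v\in X.
\end{equation}
Then $\mu_N-\lambda=(1+o(1))\langle R,\psi\rangle+O(\|R\|^2)$.
\end{lem}

\begin{proof}
Let $\psi_j=\langle\psi,e_j\rangle$ and $R_j=\langle R,e_j\rangle$. Taking
$v=e_j$ gives $(\mu_j-\lambda)\psi_j=R_j$, so
\[
\|\psi\|^2=|\psi_N|^2+\sum_{j\ne N}\frac{|R_j|^2}{(\mu_j-\lambda)^2},\qquad
\langle R,\psi\rangle=(\mu_N-\lambda)|\psi_N|^2
+\sum_{j\ne N}\frac{|R_j|^2}{\mu_j-\lambda}.
\]
By \eqref{e:conv} and simplicity, $\inf_{j\neq N}|\mu_j-\lambda|$ is bounded
away from $0$ for small $\eps$. Both sums are thus $O(\|R\|^2)$. The first
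identity gives $|\psi_N|\to1$, and the second gives the claim.
\end{proof}

\subsection{An explicit test function in dimension 2}\label{s:test}

Let $K_\eps=s_\eps$ or $B_\eps$. Write $z=x_1+ix_2$ and $\zeta=\xi+i\eta$ with
$\eta\in\RR/2\pi\ZZ$. The map
\[
z=\eps\cosh\zeta\quad\text{(segment)},\qquad z=\eps e^\zeta\quad\text{(disk)}
\]
sends the half-cylinder $\{\xi>0\}$ conformally onto $\CC\setminus K_\eps$. We
use the same letter for a function of $z$ and its pull-back. Let $f$ and $g$ be
the values of $u$ and $\partial_\xi u$ on the circle $\xi=0$:
\begin{align}
f(\eta)&=u(\eps\cos\eta,0),&
g(\eta)&=\eps\sin\eta\;\partial_2u(\eps\cos\eta,0)&&\text{(segment)},\label{e:fg}\\
f(\eta)&=u(\eps e^{i\eta}),&
g(\eta)&=\eps\,\partial_ru(\eps e^{i\eta})&&\text{(disk)}.\notag
\end{align}
For the segment, $f$ is even and $g$ is odd.

For a smooth real function $h=\sum_jh_je^{ij\eta}$ on the circle, put
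$\Lambda h=\sum_j|j|h_je^{ij\eta}$. All $O$-terms for functions on the circle
refer to the $H^1$ norm, which controls both $\sum_j|h_j|$ and
$\|\Lambda h\|_{L^2}$.

Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. With
$L=|\log\eps|$, define
\begin{equation}\label{e:psi}
W=h_0\Big(1-\frac\xi L\Big)+\sum_{j\ne0}h_je^{-|j|\xi+ij\eta},
\qquad\psi=u-\chi W .
\end{equation}
The function $W$ is real, harmonic and smooth up to $\xi=0$, and
\begin{equation}\label{e:Wdata}
W=h,\qquad-\partial_\xi W=\frac{h_0}L+\Lambda h\qquad\text{on }\xi=0.
\end{equation}
By conformal invariance of the Dirichlet integral, $\psi\in H^1(D)$.

\begin{prop}\label{p:main}
Assume \eqref{e:conv}, and let $h=O(\eps^m)$ with $m\ge0$. If
\begin{equation}\label{e:adm}
\psi\in X\quad\text{and}\quad
q(\psi,v)=\langle-\Delta\psi,v\rangle\quad\text{for all }v\in X,
\end{equation}
then $\mu_N-\lambda=(1+o(1))\,\Phi+O(\eps^{2m}/L^2)$, where
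\begin{equation}\label{e:Phi}
\Phi=\frac{2\pi f_0h_0}L+\int_0^{2\pi}(f\Lambda h+gh)\,d\eta .
\end{equation}
\end{prop}

\begin{proof}
Put $\rho=\eps e^\xi$, so that $|z|\le\rho\le2|z|+\eps$. In the bounded set
$D$ we have, for $j\ne0$,
\[
\Big|1-\frac\xi L\Big|=\frac{|\log\rho|}L\le\frac C{L\sqrt\rho},\qquad
e^{-|j|\xi}\le e^{-\xi/2}=\sqrt{\frac\eps\rho}\le\frac C{L\sqrt\rho}.
\]
Hence $|W|\le C\eps^mL^{-1}|z|^{-1/2}$ in $D$. Since $W$ is harmonic, also
$|\nabla W|\le C\eps^m/L$ on the support of $\nabla\chi$. Therefore
$w=\chi W$ and
\[
R=(-\Delta-\lambda)\psi=(\Delta+\lambda)w
=2\nabla\chi\cdot\nabla W+(\Delta\chi+\lambda\chi)W
\]
both have norm $O(\eps^m/L)$ in $L^2(D)$. Thus Lemma \ref{l:KT} applies, and
$\langle R,\psi\rangle=\langle R,u\rangle+O(\eps^{2m}/L^2)$. Finally, conformal
invariance and Green's formula on the half-cylinder, where $w$ is smooth with
bounded support, give
\[
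\langle R,u\rangle=\int_D(u\Delta w-w\Delta u)\,dx
=\int_{\xi=0}(W\partial_\xi u-u\,\partial_\xi W)\,d\eta=\Phi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:holes}}\label{s:holes}

Take $X=H_0^1(D)$ and $h=f$, and write $\psi=(1-\chi)u+\chi(u-W)$. The first
term is in $H_0^1(D)$. So is the second, because it lies in $H^1(D)$ and
extends continuously by $0$ to $\partial D$. Hence \eqref{e:adm} holds. It
remains to insert Taylor's formula in \eqref{e:Phi}.

If $k=0$, take $m=0$. Then $f=u(0)+O(\eps)$ and $g=O(\eps)$, so
$\Phi=2\pi u(0)^2/L+O(\eps)$.

For the disk with $k\ge1$, take $m=k$. Then
$f=\beta\eps^k\sin(\alpha-k\eta)+O(\eps^{k+1})$ and $g=kf+O(\eps^{k+1})$, so
$\Phi=2k\pi\beta^2\eps^{2k}+O(\eps^{2k+1})$.

For the segment, $\int fg\,d\eta=0$ by parity. Suppose that
$u(x_1,0)=cx_1^m+O(|x_1|^{m+1})$ with $m\ge1$ and $c\in\RR$. Then
$f=c\,\eps^m\cos^m\eta+O(\eps^{m+1})$, and \eqref{e:Ck} shows that $\Phi$ equals
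\begin{equation}\label{e:seg}
\frac{2\pi f_0^2}L+\int_0^{2\pi}f\Lambda f\,d\eta
=\pi C_mc^2\eps^{2m}+O(\eps^{2m}/L).
\end{equation}
For $k\geq1$ we may take $m=k$ and $c=\beta\sin\alpha$, which gives the third
case of the theorem. If $\alpha=0$ we may take $m=k+1$, which gives the
fourth.\qed

\begin{rem}
If $u(\cdot,0)$ vanishes at $0$ to a finite order $m\geq1$, then \eqref{e:seg}
gives the exact leading term also when $\alpha=0$. This tangential case was
studied by He \cite{He}.
\end{rem}

\section{Colliding Aharonov--Bohm poles}

We keep the notation of \S\ref{s:test}, with $\eps=a$,
$D=\Omega\setminus s_a$ and $z=a\cosh\zeta$. The points $\zeta=\pm i\eta$
represent the same point of $s_a$, seen from its two sides.

\subsection{Change of gauge}

Let $\gamma=\tanh(\zeta/2)/|\tanh(\zeta/2)|$. This function is smooth on
$\{\xi\ge0\}$ except at the poles $\zeta=0,i\pi$. On $\xi=0$ it is odd, being
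equal to $i\operatorname{sgn}\eta$ for $0<|\eta|<\pi$. Since
$\tanh^2(\zeta/2)=\frac{z-a}{z+a}$ and $A=\frac12\nabla\arg\frac{z-a}{z+a}$, we
have $\nabla\gamma=iA\gamma$ in $D$, and so
\[
(i\nabla+A)(\gamma v)=i\gamma\nabla v\quad\text{in }D.
\]
Multiplication by $\bar\gamma$ therefore carries the magnetic form to the form
$q$ on the closure $X$, in $H^1(D)$, of
\[
X_0=\{\bar\gamma\phi:\ \phi\in C_c^\infty(\Omega\setminus\{a^\pm\})\}.
\]
Clearly $X\supset H_0^1(D)$. Extended by zero outside $\Omega$, the elements of
$X$ belong to $H^1$ of each half-plane $\{\pm x_2>0\}$ and are supported in
$\overline\Omega$. By Rellich's theorem, $X$ embeds compactly in $L^2(D)$. We
are thus in the setting of \S\ref{s:abstract}, with $\mu_j=\lambda_j^a$.

The next lemma is a special case of a theorem of L\'ena \cite{Lena}.

\begin{lem}\label{l:conv}
For every $j$, $\lambda_j^a\to\lambda_j(\Omega)$ as $a\to0^+$.
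\end{lem}

\begin{proof}
By \eqref{e:limsup}, it suffices to show that $\mu\ge\lambda_j(\Omega)$
whenever $\mu_j\to\mu$ along a sequence $a\to0$. Along a subsequence,
$e_1,\dots,e_j$ converge weakly in $H^1$ of each half-plane, and strongly in
$L^2$, to orthonormal functions $v_1,\dots,v_j$. The two traces of $e_l$ on the
axis agree outside $s_a$. Those of $v_l$ therefore agree almost everywhere, and
$v_l\in H^1(\RR^2)$. Also, $(1-\chi)v_l$ is the weak limit of
$(1-\chi)e_l\in H_0^1(\Omega)$, so $v_l\in H_0^1(\Omega)$. By lower
semicontinuity, $\int|\nabla v|^2\le\mu\int|v|^2$ on the span of
$v_1,\dots,v_j$. The min-max principle gives $\lambda_j(\Omega)\le\mu$.
\end{proof}

\begin{lem}\label{l:parity}
Let $\psi$ be as in \eqref{e:psi}. If $\psi$ is odd and $\partial_\xi\psi$ is
even on the circle $\xi=0$, then \eqref{e:adm} holds.
\end{lem}

\begin{proof}
As $(1-\chi)u\in H_0^1(D)$, we must show that the bounded function
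$\omega=\chi(u-W)\in H^1(D)$ lies in $X$. Take smooth logarithmic cut-offs
$0\le\vartheta_\ell\le1$ vanishing near $a^\pm$, with $\vartheta_\ell\to1$
almost everywhere and $\|\nabla\vartheta_\ell\|\to0$. Then
$\vartheta_\ell\omega\to\omega$ in $H^1(D)$. Both $\gamma$ and $\omega$ are odd
on $\xi=0$, so $\gamma\vartheta_\ell\omega$ has no jump across $s_a$. It is
thus an $H^1$ function with compact support in $\Omega\setminus\{a^\pm\}$.
Mollifying it shows that $\vartheta_\ell\omega\in X$, and hence $\omega\in X$.

Every $v\in X_0$ is smooth up to $\xi=0$ and odd there. By Green's formula,
\[
q(\psi,v)-\langle-\Delta\psi,v\rangle
=-\int_{\xi=0}\partial_\xi\psi\;\bar v\,d\eta=0.
\]
Since $\Delta\psi\in L^2(D)$, this identity extends to all $v\in X$.
\end{proof}

\subsection{Proof of Theorem \ref{t:ab}}

Recall that $f$ is even and $g$ is odd. Let
$p=\sum_{j\ne0}|j|^{-1}g_je^{ij\eta}$, the odd solution of $\Lambda p=g$, and
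choose
\[
h=f-p .
\]
By \eqref{e:Wdata}, on $\xi=0$ we have $\psi=p$, which is odd, and
$\partial_\xi\psi=f_0/L+\Lambda f$, which is even. Moreover $h=O(a^k)$. By
Lemmas \ref{l:conv} and \ref{l:parity}, Proposition \ref{p:main} applies with
$m=k$. The mixed terms in \eqref{e:Phi} vanish by parity, leaving
\[
\Phi=\frac{2\pi f_0^2}L+\int_0^{2\pi}f\Lambda f\,d\eta
-\int_0^{2\pi}p\Lambda p\,d\eta .
\]
If $k=0$, then $f=u(0)+O(a)$ and $p=O(a)$, so $\Phi=2\pi u(0)^2/L+O(a)$.

If $k\ge1$, the first two terms add up to
$\pi C_k\beta^2\sin^2\!\alpha\;a^{2k}+o(a^{2k})$ by \eqref{e:seg}. From
\eqref{e:taylor} we get
$\partial_2u(x_1,0)=-k\beta\cos\alpha\;x_1^{k-1}+O(|x_1|^k)$. Then \eqref{e:fg}
and \eqref{e:Ck} give
\[
g=\beta\cos\alpha\;a^k\frac{d}{d\eta}\cos^k\eta+O(a^{k+1}),\qquad
p=-\beta\cos\alpha\;a^k\sum_{j=1}^kA_{j,k}\sin j\eta+O(a^{k+1}).
\]
Hence $\int_0^{2\pi}p\Lambda p\,d\eta
=\pi C_k\beta^2\cos^2\!\alpha\;a^{2k}+O(a^{2k+1})$, and the theorem
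follows.\qed

\appendix
\section{Proof of Theorem \ref{t:cap}}

We apply Lemma \ref{l:KT} to the test function used in
\cite[Appendix A]{AFHL}. The result is the analogue of the asymptotic error
formula for Galerkin eigenvalues \cite{BO}.

Let $X=H_0^1(D)$ and $c_\eps=\Cp(K_\eps,u)\leq\lambda$, and let $V$ be the
minimizer defining $c_\eps$. Then $u-V\in X$, and $V$ is orthogonal to $X$ for
the scalar product $\int_\Omega\nabla v\cdot\nabla\bar w$ of $H^1_0(\Omega)$.
When $c_\eps\neq0$, the function $V/\sqrt{c_\eps}$ is a unit vector in this
space. For small $\eps$ it is orthogonal to any given element of the dense
subspace $C_c^\infty(\Omega\setminus K)$, so it tends weakly to $0$. Rellich's
theorem gives
\begin{equation}\label{e:small}
\int_\Omega V^2\,dx=o(c_\eps).
\end{equation}
Put $\psi=u-V$. For $v\in X$ we have
$q(\psi,v)=q(u,v)=\lambda\langle u,v\rangle$, so \eqref{e:res} holds with
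$R=\lambda V$. Since $\psi=0$ almost everywhere on $K_\eps$, we have
$\|\psi\|\to1$ and
\[
\langle R,\psi\rangle=\lambda\int_\Omega V(u-V)\,dx
=\int_\Omega\nabla V\cdot\nabla u\,dx-\lambda\int_\Omega V^2\,dx
=c_\eps+o(c_\eps).
\]
As $\|R\|^2=o(c_\eps)$, Lemma \ref{l:KT} completes the proof.\qed

\begin{rem}
The capacity asymptotics \cite[Theorems 1.9 and 1.13]{AFHL}, which do not
assume $\lambda$ simple, also follow. Take $\psi$, $w$, $R$ and $m$ as in
\S\S\ref{s:test}--\ref{s:holes}. Testing \eqref{e:res} with $u-V$ gives
$\lambda\langle\psi,V\rangle=\Phi-\langle R,V\rangle$. By \eqref{e:small} and
$\int_{K_\eps}u^2=O(\eps^{2m+2})$,
\[
c_\eps=\lambda\int_\Omega uV\,dx
=\Phi+\langle\lambda w-R,V\rangle+\lambda\int_{K_\eps}uV\,dx
=\Phi+o(c_\eps)+O(\eps^{2m}/L^2).
\]
None of these steps uses simplicity, and $\Phi$ was computed in \S\ref{s:holes}.
\end{rem}

\section{Proof of Theorem \ref{t:conn}}

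Let $d=\operatorname{diam}K_\eps$. We may assume $d>0$, since removing a point
does not change the spectrum. Let $x_\eps\in K_\eps$ be an endpoint of a
diameter. The map $v\mapsto\Cp(K_\eps,v)^{1/2}$ is a seminorm that depends only
on $v$ near $K_\eps$. Cutting off $u-u(x_\eps)$ at scale $d$ around $x_\eps$
produces a function of Dirichlet integral $O(d^2)$. Hence
\[
\Cp(K_\eps,u)^{1/2}=|u(x_\eps)|\,\Cp(K_\eps)^{1/2}+O(d).
\]
By Theorem \ref{t:cap}, it remains to show that
$\Cp(K_\eps)=(1+o(1))\,2\pi/|\log d|$.

Use polar coordinates $(r,t)$ centered at $x_\eps$. For a small fixed $r_1$,
the function $\log(r_1/r)/\log(r_1/2d)$, truncated to $[0,1]$, gives
$\Cp(K_\eps)\le2\pi/\log(r_1/2d)$.

Conversely, let $\phi\in C_c^\infty(\Omega)$ be equal to $1$ near $K_\eps$, and
put $I=\int|\nabla\phi|^2\,dx$. Since $\int_{d/e}^ddr/r=1$, some circle of
radius $r\in[d/e,d]$ satisfies $\int_0^{2\pi}|\partial_t\phi|^2\,dt\le I$. This
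circle meets $K_\eps$ by connectedness, so the mean $M$ of $\phi$ on it
satisfies $|1-M|\le\sqrt{2\pi I}$. Integrating $\partial_r\phi$ outwards to
$r_2=\operatorname{diam}\Omega$ and using the Cauchy--Schwarz inequality gives
$|M|^2\le\frac I{2\pi}\log(er_2/d)$. Thus
\[
1\le\sqrt I\,\Big(\sqrt{2\pi}+\sqrt{\tfrac1{2\pi}\log(er_2/d)}\Big).
\]
Taking the infimum over $\phi$ gives the matching lower bound.\qed

\begin{thebibliography}{99}

\bibitem{ABLM} L.~Abatangelo, V.~Bonnaillie-No\"el, C.~L\'ena, P.~Musolino,
Asymptotic behavior of $u$-capacities and singular perturbations for the
Dirichlet-Laplacian, \emph{ESAIM Control Optim. Calc. Var.} 27 (2021), S25.

\bibitem{AFHL} L.~Abatangelo, V.~Felli, L.~Hillairet, C.~L\'ena, Spectral
stability under removal of small capacity sets and applications to
Aharonov--Bohm operators, \emph{J. Spectr. Theory} 9 (2019), 379--427;
arXiv:1611.06750.

\bibitem{AFL17} L.~Abatangelo, V.~Felli, C.~L\'ena, On Aharonov--Bohm operators
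with two colliding poles, \emph{Adv. Nonlinear Stud.} 17 (2017), 283--296.

\bibitem{AFL20} L.~Abatangelo, V.~Felli, C.~L\'ena, Eigenvalue variation under
moving mixed Dirichlet--Neumann boundary conditions and applications,
\emph{ESAIM Control Optim. Calc. Var.} 26 (2020), Paper No.~39.

\bibitem{ALM} L.~Abatangelo, C.~L\'ena, P.~Musolino, Ramification of multiple
eigenvalues for the Dirichlet-Laplacian in perforated domains, \emph{J. Funct.
Anal.} 283 (2022), 109718; corrigendum, arXiv:2606.03996.

\bibitem{BO} I.~Babu\v ska, J.~E.~Osborn, Finite element-Galerkin approximation
of the eigenvalues and eigenvectors of selfadjoint problems, \emph{Math. Comp.}
52 (1989), 275--297.

\bibitem{BORS} A.~Bisterzo, R.~Ognibene, P.~Roychowdhury, G.~Siclari, On the
stability of eigenvalues of varying bilinear forms in abstract Hilbertian
settings and applications, arXiv:2608.16788.

\bibitem{BS} A.~Bisterzo, G.~Siclari, Quantitative spectral stability for
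compact operators, arXiv:2407.20809.

\bibitem{Courtois} G.~Courtois, Spectrum of manifolds with holes,
\emph{J. Funct. Anal.} 134 (1995), 194--221.

\bibitem{FNOS} V.~Felli, B.~Noris, R.~Ognibene, G.~Siclari, Quantitative
spectral stability for Aharonov--Bohm operators with many coalescing poles,
\emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1632; arXiv:2306.05008.

\bibitem{He} X.~He, Spectral stability under removal of small segments,
arXiv:2309.14754.

\bibitem{Kato} T.~Kato, On the upper and lower bounds of eigenvalues,
\emph{J. Phys. Soc. Japan} 4 (1949), 334--339.

\bibitem{Lena} C.~L\'ena, Eigenvalues variations for Aharonov--Bohm operators,
\emph{J. Math. Phys.} 56 (2015), 011502.

\bibitem{MNP} V.~Maz'ya, S.~Nazarov, B.~Plamenevskij, \emph{Asymptotic Theory
of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Vol.~I,
Birkh\"auser, 2000.

\bibitem{RT} J.~Rauch, M.~Taylor, Potential and scattering theory on wildly
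perturbed domains, \emph{J. Funct. Anal.} 18 (1975), 27--59.

\bibitem{WK} M.~J.~Ward, J.~B.~Keller, Strong localized perturbations of
eigenvalue problems, \emph{SIAM J. Appl. Math.} 53 (1993), 770--798.

\end{thebibliography}
\end{document}
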